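\documentclass[12pt]{iopart}
\eqnobysec
\usepackage{amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\Su{{\cal S}}

\begin{document}

\title[Survival in a power-law energy landscape]{Surviving probability and mean position in a time-dependent energy landscape of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the long-time behaviour of the surviving probability and of the mean position of a particle diffusing in the potential $C|X|^pt^{-\omega}/p$. Turban solved the parabolic case. We treat all $p>0$ and $\omega\geq0$, with either sign of $C$ as long as the motion does not explode. On the whole line $\omega=p/2$ both quantities have exponents which vary continuously with $C$, so that true marginality is not restricted to $p=2$. For a relevant attractive potential the decay is a stretched exponential with exponent $(p-2\omega)/\max(p,2-p)$, which reveals a transition at $p=1$. We prove asymptotic equivalents, power-law prefactors included, except in the relevant attractive regime with $p<1$, where we obtain the exact leading term of the logarithm.
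\end{abstract}

\section{Introduction}

Consider a particle diffusing on a line from $X_0>0$ and call $T$ the time of its first visit to the origin. The surviving probability often decays algebraically,
\be
\Su(t)=\mathrm{Prob}(T>t)\propto t^{-\theta}\,,
\label{1-1}
\ee
with $\theta=1/2$ for a free particle. An external force may leave the exponent unchanged, shift it, or destroy the power law.

Turban~\cite{turban10} examined these possibilities for a potential varying as $X^pt^{-\omega}$. By power counting the perturbation is irrelevant when $\omega>p/2$, marginal when $\omega=p/2$ and relevant when $\omega<p/2$. He calculated the mean position, the variance and $\Su(t)$ for $p=2$, where the process is Gaussian (see also~\cite{lillo00,chakraborty12}), and concluded that amplitude-dependent exponents occur only for this value of $p$. The discrete analogue of the point $p=2$, $\omega=1$ is the elephant random walk~\cite{schutz04}, whose returns to the origin are now known in detail~\cite{bertoin22,trinas26}.

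For other values of $p$ the typical motion is well understood. Following work of Menshikov and Volkov on random walks~\cite{menshikov08}, Gradinaru and Offret~\cite{gradinaru13} classified recurrence, transience and limit laws for the diffusion. Ngoc and Nguyen have recently obtained the corresponding results in discrete time~\cite{ngoc26a,ngoc26b}. These theorems decide whether $\Su(t)$ tends to zero but not how fast. Since the limit laws of the recurrent phase are symmetric, they do not give the mean position either.

Decay rates are known on a few other lines of the $(p,\omega)$ plane. The static potential was studied by Bray~\cite{bray00}, who found a stretched exponential for $p<1$ (see also~\cite{defaveri24}), and the time-dependent logarithmic potential by Ryabov {\it et al}~\cite{ryabov15}. The case $p=1$ is the classical problem of Brownian motion with a moving boundary~\cite{uchiyama80,novikov81,denisov22}. To our knowledge, no decay rates have been established for $\omega>0$ and general $p$.

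Here we obtain the leading behaviour of $\Su(t)$ and $\langle X(t)\rangle$ for all $p>0$ and $\omega\geq0$. The main tool is a convergence result for positive solutions of a Schr\"odinger equation in imaginary time, which tolerates singular and unbounded perturbations. It adapts the square-integrability criterion of Hartman and Wintner for ordinary differential equations~\cite{hartman55}. Projection on a ground state has been used in a similar spirit for fronts in time-dependent media~\cite{nolen15,maillard16}.

Section~2 brings the Fokker-Planck equation to a self-adjoint form and section~3 identifies the length scales. The three regimes are solved in section~4 and the results, summarized in table~1, are discussed in section~5. The two longer proofs are given in the appendices.

\section{Fokker-Planck equation}

We choose the unit of length so that the diffusion constant is one. With $W$ a standard Brownian motion, the position obeys
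\be\fl
\rmd X=-C\,\mathrm{sgn}(X)\,|X|^{p-1}\,t^{-\omega}\,\rmd t+\sqrt2\,\rmd W\,,\qquad X(t_0)=X_0>0\,,\quad t_0>0\,.
\label{2-1}
\ee
Throughout we assume
\be
p>0\,,\qquad\omega\geq0\,,\qquad p<2\ \ \mbox{if}\ \ C<0\,.
\label{2-2}
\ee
Equation~\eref{2-1} then has a unique solution for all times~\cite{gradinaru13}. For $C<0$, the case $p=2$ is solved in~\cite{turban10}, and when $p>2$ the particle may reach infinity in a finite time~\cite{gradinaru13}.

Let
\be
M_k(t)=\langle X^k(t)\,\mathbf{1}_{T>t}\rangle\,,\qquad k=0,1,2,\dots
\label{2-3}
\ee
By symmetry and the Markov property, paths which have visited the origin do not contribute to the mean position. Hence
\be
\Su(t)=M_0(t)\,,\qquad\langle X(t)\rangle=M_1(t)\,,
\label{2-4}
\ee
where $\langle X(t)\rangle$ refers to the motion on the whole line, without absorption.

As in~\cite{gradinaru13}, we measure the position in units of a time-dependent length $\ell(t)$ and set $y=X/\ell$, $\rmd s=\rmd t/\ell^2$. The density $\rho(y,s)$ of surviving particles vanishes at $y=0$ and satisfies $\partial_s\rho=\rho''+(V_s'\rho)'$, where
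\be
V_s(y)=m\,\frac{y^p}{p}+\epsilon\,\frac{y^2}{2}\,,\qquad m=C\ell^{\,p}t^{-\omega}\,,\qquad\epsilon=\frac{\rmd\ln\ell}{\rmd s}\,.
\label{2-5}
\ee
Primes denote derivatives with respect to $y$ and dots derivatives with respect to $s$. The substitution $\rho=\rme^{-V_s/2}\psi$ gives
\be
\partial_s\psi=\psi''-Q_s\psi\,,\qquad\psi(0,s)=0\,,
\label{2-6}
\ee
with $Q_s=V_s'^2/4-V_s''/2-\dot V_s/2$, that is:
\be\fl
Q_s(y)=\frac{(my^{p-1}+\epsilon y)^2}{4}-\frac{p-1}{2}\,m\,y^{p-2}-\frac{\epsilon}{2}-\frac{\dot m}{2p}\,y^p-\frac{\dot\epsilon}{4}\,y^2\,.
\label{2-7}
\ee
The moments become
\be
M_k(t)=\ell^{\,k}\int_0^\infty y^k\,\rme^{-V_s(y)/2}\,\psi(y,s)\,\rmd y\,.
\label{2-8}
\ee

They also have a path-integral form. Let $B$ be a free diffusion with unit diffusion constant, started from $y_0=X_0/\ell(t_0)$ at $s_0=s(t_0)$. Then
\be\fl
M_k(t)=\ell^{\,k}\,\rme^{V_{s_0}(y_0)/2}\left\langle B_s^k\,\exp\!\left(-\frac{V_s(B_s)}{2}-\int_{s_0}^sQ_u(B_u)\,\rmd u\right)\mathbf{1}_{B>0\ \mathrm{on}\ [s_0,s]}\right\rangle.
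\label{2-9}
\ee
This follows from Girsanov's theorem and It\^o's formula for paths confined to $(1/n,n)$, and by monotone convergence when $n\to\infty$.

\section{Scaling considerations}

The estimates of this section only guide the choice of $\ell$. The proofs come in section~4.

When $\omega\geq p/2$ the natural unit is $\ell=\sqrt t$, for which $m=Ct^{p/2-\omega}$ stays bounded. When $\omega<p/2$ the force dominates beyond the crossover time $t_C=|C|^{-2/(p-2\omega)}$ of~\cite{turban10}, and two other lengths appear:
\be
\ell_{\rm th}=\left(\frac{t^\omega}{|C|}\right)^{1/p},\qquad\Lambda=|C|^{1/(2-p)}\,t^\nu\,,\qquad\nu=\frac{1-\omega}{2-p}\,.
\label{3-1}
\ee
At the distance $\ell_{\rm th}$ the potential is of the order of the thermal energy. The length $\Lambda$, defined for $p<2$, is the distance covered by the drift alone in a time $t$.

In an attractive potential the particle has two ways to survive. It may remain at distances of order $\ell_{\rm th}$, where it is absorbed at a rate of order $\ell_{\rm th}^{-2}$. It may also climb to a distance of order $\Lambda$, at a Gaussian cost $\Lambda^2/t$. The corresponding values of $-\ln\Su$ are of order $(t/t_C)^\gamma$ and $(t/t_C)^\delta$, with
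\be
\gamma=\frac{p-2\omega}{p}\,,\qquad\delta=2\nu-1=\frac{p-2\omega}{2-p}\,.
\label{3-2}
\ee
The first way is cheaper when $p>1$ and the second when $p<1$.

\section{Power-law energy landscape in space}

Below, $\simeq$ means that the ratio of the two sides tends to one as $t\to\infty$. The letters $A$ and $K$ denote finite, strictly positive constants. They may depend on the parameters and on the initial condition, and may change from line to line.

\subsection{Long-time solution of the Fokker-Planck equation}

In every regime but one, a suitable choice of $\ell$ leads to
\be
Q_s(y)=Q(y)+c(s)+\sum_jr_j(s)\,y^{n_j}\,.
\label{4-1}
\ee
Here the sum is finite, $Q$ is a finite combination of powers of $y$, all exponents exceed $-2$, and $c$ and the $r_j$ are continuous. The highest power of $y$ present in $Q_s$ is the same for all $s$. We shall need two conditions. The first is
\be
r_j(s)\to0\,,\qquad\int^\infty r_j^2(s)\,\rmd s<\infty\,.
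\label{4-2}
\ee
The second is that, for some $b>0$ and $0\leq d<2$, uniformly in $s\geq s_0$:
\be
Q_s(y)-c(s)\geq K^{-1}y^b-K(1+y^{-d})\,.
\label{4-3}
\ee

The limit $Q$ obeys the same bound. The operator $-\partial_y^2+Q$ on the half-line, with a Dirichlet condition at the origin (Friedrichs extension), therefore has a discrete spectrum $E_0<E_1<\cdots$. Its normalized ground state $\varphi$ is positive and decays faster than any power. We write $\langle y^n\rangle_\varphi=\int_0^\infty y^n\varphi^2\rmd y$.

We prove in appendix~A that, {\it under conditions \eref{4-2} and \eref{4-3},}
\be\fl
\exp\!\left(\int_{s_0}^sE(u)\,\rmd u\right)\psi(\cdot,s)\to A\,\varphi\,,\qquad E(s)=E_0+c(s)+\sum_jr_j(s)\,\langle y^{n_j}\rangle_\varphi\,,
\label{4-4}
\ee
{\it in the norm of $L^2(0,\infty)$, with $0<A<\infty$.} Thus first-order perturbation theory gives the decay exactly, up to a constant factor. The perturbation is allowed to grow faster than $Q$ at infinity, which does happen below.

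Most of the limiting operators have the form $H[V]=-\partial_y^2+V'^2/4-V''/2$. Their quadratic form is
\be
\int_0^\infty\left(\chi'+\frac{V'\chi}{2}\right)^2\rmd y=\int_0^\infty f'^2\,\rme^{-V}\rmd y\,,\qquad\chi=f\rme^{-V/2}\,.
\label{4-5}
\ee
Since $f(0)=0$, the function $f$ cannot be a non-zero constant, so that $E_0>0$.

\subsection{Irrelevant perturbation, $\omega>p/2$}

With $\ell=\sqrt t$ and $s=\ln t$ one has $\epsilon=1/2$, $m=C\rme^{-(\omega-p/2)s}$ and
\be\fl
Q_s=\frac{y^2}{16}-\frac14+\frac{\omega m}{2p}\,y^p+\frac{m^2}{4}\,y^{2p-2}-\frac{p-1}{2}\,m\,y^{p-2}\,.
\label{4-6}
\ee
Let us check \eref{4-3}, using only that $m$ is bounded. When $p<2$ the term in $y^p$ is dominated by $y^2$, and the last term is allowed with $d=2-p$. When $p\geq2$ we have $m\geq0$. The sum of the last two terms is then bounded for $y\leq1$, and it is at least $-(p-1)^2/4$ for $y\geq1$ because $y^{p-2}\leq y^{p-1}$.

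The $r_j$ decay exponentially, so \eref{4-2} holds and they are integrable. The limiting operator is $H[y^2/4]$, with $\varphi\propto y\,\rme^{-y^2/8}$ and $E_0=1/2$. By dominated convergence $y^k\rme^{-V_s/2}\to y^k\rme^{-y^2/8}$ in $L^2$. Inserting \eref{4-4} into \eref{2-8} gives:
\be
\Su(t)\simeq A\,t^{-1/2}\,,\qquad\langle X(t)\rangle\simeq\sqrt{\pi t}\;\Su(t)\,.
\label{4-7}
\ee
The free exponents are recovered however large $|C|$ may be.

\subsection{Marginal perturbation, $\omega=p/2$}

Equation~\eref{4-6} still holds, now with $m=C$, and $Q_s$ does not depend on $s$. Let $\theta(C)$ be the lowest eigenvalue and $\varphi=f\rme^{-V/2}$ the ground state of
\be
H[V]\,,\qquad V(y)=\frac{y^2}{4}+C\,\frac{y^p}{p}\,.
\label{4-8}
\ee
Projecting the initial condition on $\varphi$, one obtains
\be
M_k(t)\simeq f\!\left(\frac{X_0}{\sqrt{t_0}}\right)t^{k/2}\left(\frac{t}{t_0}\right)^{-\theta(C)}\int_0^\infty y^kf\,\rme^{-V}\rmd y\,.
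\label{4-9}
\ee
In particular $\Su(t)\propto t^{-\theta(C)}$ and $\langle X(t)\rangle\propto t^{1/2-\theta(C)}$.

It remains to see how $\theta$ depends on $C$. The form \eref{4-5} is polynomial in $C$ and its domain is fixed, for all real $C$ when $p<2$ and for $C>0$ when $p\geq2$. The simple eigenvalue $\theta$ is thus analytic on these intervals (\cite{kato66}, chapter~VII), and
\be
\frac{\rmd\theta}{\rmd C}=\int_0^\infty y^{p-1}ff'\,\rme^{-V}\rmd y\,.
\label{4-10}
\ee
The eigenvalue equation reads $(\rme^{-V}f')'=-\theta\,\rme^{-V}f$, so $\rme^{-V}f'$ is strictly decreasing. It is integrable, by \eref{4-5} and the Cauchy-Schwarz inequality. It must therefore decrease to zero, which shows that $f'>0$ and
\be
\frac{\rmd\theta}{\rmd C}>0\qquad\mbox{for every}\ p>0\,.
\label{4-11}
\ee

For small $C$, $H[V]$ differs from $H[y^2/4]$ by powers of $y$ with coefficients $\mathrm{O}(C)$, and \eref{4-3} holds uniformly. The estimates \eref{A-1} and \eref{A-3} then apply with $C\to0$ in place of $s\to\infty$ and $\eta=\mathrm{O}(C)$. They show that the energy of the trial state $y\,\rme^{-y^2/8}$ exceeds $\theta$ by at most $\eta^2/g$. Hence:
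\be
\theta(C)=\frac12+\frac{2^{p-1}}{\sqrt\pi}\,\Gamma\!\left(\frac{p+1}{2}\right)C+\mathrm{O}(C^2)\,.
\label{4-12}
\ee
For $p=2$ this agrees with $\theta=C+1/2$~\cite{turban10}.

When $C\to+\infty$ the exponent diverges. Indeed, by \eref{4-6}, $\theta+1/4$ is at least $\inf_y(y/2+Cy^{p-1})^2/4$ if $p\leq1$. If $p>1$ it is at least the lowest eigenvalue of $H[Cy^p/p]$, which is proportional to $C^{2/p}$. When $p<2$ and $C<0$, the trial function $f=\min(y,1)$, with its norm estimated on $2\leq y\leq3$, gives
\be
0<\theta(C)\leq\exp\!\left(\frac94-\frac{2^p-1}{p}\,|C|\right).
\label{4-13}
\ee
Thus $\theta$ takes every value in $(1/2,\infty)$ exactly once for $C>0$ and, when $p<2$, every value in $(0,1/2)$ exactly once for $C<0$.

\subsection{Relevant perturbation, $0\leq\omega<p/2$}

\subsubsection{Attractive potential, $p>1$.}

We keep $\sigma=\mathrm{sgn}(C)$ arbitrary for later use and take $\ell=\ell_{\rm th}$. Then
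\be
s=\frac1\gamma\left(\frac{t}{t_C}\right)^\gamma,\qquad m=\sigma\,,\qquad\epsilon=\frac\kappa s\,,\qquad\kappa=\frac{\omega}{p-2\omega}\,,
\label{4-14}
\ee
and
\be\fl
Q_s=\frac{y^{2p-2}}{4}-\sigma\,\frac{p-1}{2}\,y^{p-2}-\frac{\kappa}{2s}+\frac{\sigma\kappa}{2s}\,y^p+\frac{\kappa(\kappa+1)}{4s^2}\,y^2\,.
\label{4-15}
\ee
The coefficient of $y^p$ is not integrable, but it is square integrable as required by \eref{4-2}. To check \eref{4-3} we complete the square in the last two terms, which gives, for both signs:
\be
Q_s+\frac{\kappa}{2s}\geq\frac{y^{2p-2}}{4(1+\kappa)}-\frac{p-1}{2}\,y^{p-2}\,.
\label{4-16}
\ee

Let $\lambda_\sigma>0$ and $\varphi_\sigma$ be the lowest eigenvalue and the ground state of $H[\sigma y^p/p]$. They depend only on $p$ and $\sigma$. Then
\be
E(s)=\lambda_\sigma+\frac{\kappa}{2s}\left(\sigma\langle y^p\rangle_{\varphi_\sigma}-1\right)+\mathrm{O}(s^{-2})\,.
\label{4-17}
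\ee
Since $s^\kappa\propto t^{\omega/p}$, equation~\eref{4-4} becomes
\be
t^{\alpha_\sigma}\,\rme^{\lambda_\sigma s}\,\psi\to A\,\varphi_\sigma\,,\qquad\alpha_\sigma=\frac{\omega}{2p}\left(\sigma\langle y^p\rangle_{\varphi_\sigma}-1\right).
\label{4-18}
\ee

When $C>0$, $y^k\rme^{-V_s/2}\to y^k\rme^{-y^p/2p}$ in $L^2$, and \eref{2-8} yields:
\be
M_k(t)\simeq A\,\ell_{\rm th}^{\,k}\,t^{-\alpha_+}\exp\!\left[-\frac{\lambda_+}{\gamma}\left(\frac{t}{t_C}\right)^\gamma\right]\int_0^\infty y^k\varphi_+\,\rme^{-y^p/2p}\,\rmd y\,,
\label{4-19}
\ee
with $A$ independent of $k$. For $p=2$ one has $\varphi_+\propto y\,\rme^{-y^2/4}$, $\lambda_+=1$ and $\langle y^2\rangle_{\varphi_+}=3$. Hence $\alpha_+=\omega/2$, which reproduces both the exponential and the prefactor found in~\cite{turban10}.

\subsubsection{Attractive potential, $p=1$.}

At this value of $p$ the leading part of \eref{4-15} stops being confining. The drift is uniform in space and one meets the Airy behaviour familiar from curved boundaries~\cite{groeneboom89,ferrari05}. We include the calculation because it describes the transition line. For $\omega=0$ the drift is constant and $\Su\propto t^{-3/2}\rme^{-C^2t/4}$ is classical, so we take $0<\omega<1/2$.

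With $z=(t/t_C)^{1-2\omega}$, we choose
\be\fl
\ell=\left(\frac{2t^{1+\omega}}{\omega C}\right)^{1/3},\qquad s=\frac{3\,(\omega/2)^{2/3}}{1-2\omega}\,z^{1/3}\,,\qquad\epsilon=\frac{\kappa_1}{s}\,,\qquad\kappa_1=\frac{1+\omega}{1-2\omega}\,.
\label{4-20}
\ee
Then $m=C\ell t^{-\omega}\to\infty$ and $\dot m=\epsilon m-2$, so that:
\be
Q_s=y+\left(\frac{m^2}{4}-\frac\epsilon2\right)+\frac{\kappa_1(\kappa_1+1)}{4s^2}\,y^2\,.
\label{4-21}
\ee
Conditions \eref{4-2} and \eref{4-3} hold, the term in parentheses being $c(s)$. The ground state is $\varphi\propto\mathrm{Ai}(y-a_1)$ with $E_0=a_1$, where $-a_1$ is the first zero of the Airy function. Up to a factor which tends to a positive constant, $\exp(-\int E)$ equals $\ell^{1/2}\exp[-z/(4-8\omega)-a_1s]$.

The weight in \eref{2-8} now concentrates at $y$ of order $1/m$, so convergence in $L^2$ is not enough. However, the difference between the two sides of \eref{4-4} vanishes at $y=0$ and solves a heat equation with smooth coefficients and a source $\mathrm{O}(s^{-2})$ on $0\leq y\leq2$. By the standard boundary estimates for parabolic equations it tends to zero in $C^1[0,1]$. The integral in \eref{2-8}, multiplied by $\exp(\int E)$, is therefore equivalent to $A\varphi'(0)(k+1)!\,(2/m)^{k+2}$, the region $y>1$ contributing only $\mathrm{O}(\rme^{-m/2})$. This gives
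\be
\Su(t)\simeq A\,t^{(3\omega-1)/2}\exp\!\left[-\frac{z/4+3a_1(\omega/2)^{2/3}z^{1/3}}{1-2\omega}\right]
\label{4-22}
\ee
and $\langle X(t)\rangle\simeq4t^\omega\,\Su(t)/C$.

\subsubsection{Attractive potential, $0<p<1$.}

Survival is now governed by excursions to distances of order $\Lambda$, as in the static case~\cite{bray00}. We prove in appendix~B that, for every $k$,
\be
\ln M_k(t)\simeq-J\left(\frac{t}{t_C}\right)^\delta.
\label{4-23}
\ee
The constant $J=J(p,\omega)$ is the infimum of
\be\fl
I[\xi]=\frac{\xi^p(1)}{2p}+\int_0^1\left[\frac14\left(\frac{\rmd\xi}{\rmd\tau}\right)^2+\frac{\xi^{2p-2}}{4\tau^{2\omega}}+\frac{\omega\,\xi^p}{2p\,\tau^{1+\omega}}\right]\rmd\tau
\label{4-24}
\ee
over absolutely continuous paths $\xi\geq0$ with $\xi(0)=0$.

An upper bound on $J$ comes from the paths $\xi=v\tau^\nu$. For a lower bound we drop the boundary term, use Hardy's inequality $\int(\rmd\xi/\rmd\tau)^2\geq\int\xi^2/(4\tau^2)$ and minimize at each $\tau$. This gives:
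\be\fl
\min_{v>0}\left(\frac{v^2}{16}+\frac{v^{2p-2}}{4}+\frac{\omega v^p}{2p}\right)\leq\delta\,J\leq\min_{v>0}\frac{(\nu v+v^{p-1})^2}{4}\,.
\label{4-25}
\ee
In particular $0<J<\infty$. The two bounds have the same limit when $\omega\to p/2$.

\subsubsection{Repulsive potential.}

For $C<0$ and $0<p<2$, Gradinaru and Offret~\cite{gradinaru13} proved that $|X(t)|\simeq\nu^{-1/(2-p)}\Lambda$ almost surely. So, from some time $t_1>t_0$ and from all large enough positions, the origin is avoided for ever with positive probability. The particle can be at such a position at $t_1$ with $T>t_1$, hence $\Su_\infty=\lim\Su(t)>0$. It\^o's formula gives $\rmd\langle X^2\rangle/\rmd t\leq2+2|C|t^{-\omega}\langle X^2\rangle^{p/2}$, so that $\langle X^2\rangle=\mathrm{O}(\Lambda^2)$. The ratio $X/\Lambda$ is thus uniformly integrable and \eref{2-4} leads to
\be
\langle X(t)\rangle\simeq\Su_\infty\left(|C|/\nu\right)^{1/(2-p)}\,t^\nu\,.
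\label{4-26}
\ee

When $1<p<2$, equation~\eref{4-18} also gives the approach to $\Su_\infty$. Let $q_s(y)$ be the probability that a particle at $y$ at the rescaled time $s$ is absorbed before $s+1$. For large $s$ its drift exceeds $-y$, and comparison with an Ornstein-Uhlenbeck process gives $q_s(y)\leq2\,\rme^{-y^2/K}$. Since $\epsilon\to0$, Girsanov's theorem shows that $q_s(y)$ tends to its value $q(y)>0$ for $\epsilon=0$. As $p<2$, it follows that $q_s\rme^{-V_s/2}\to q\,\rme^{y^p/2p}$ in $L^2$.

The probability of absorption between $s$ and $s+1$ is $\int q_s\rme^{-V_s/2}\psi\,\rmd y$, which is therefore equivalent to $A\,t^{-\alpha_-}\rme^{-\lambda_-s}$. Summing over successive unit intervals only changes the constant, because $\lambda_->0$. Hence:
\be
\Su(t)-\Su_\infty\simeq A\,t^{-\alpha_-}\exp\!\left[-\frac{\lambda_-}{\gamma}\left(\frac{t}{t_C}\right)^\gamma\right].
\label{4-27}
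\ee
Setting $p=2$ gives $\lambda_-=2$ and $\alpha_-=-\omega$, again the values of~\cite{turban10}.

\begin{table}
\caption{\label{t1}Long-time behaviour, up to constant factors, in the range \eref{2-2}. The exponents are defined in \eref{3-1}, \eref{3-2}, \eref{4-8} and \eref{4-18}. The row $p=1$ assumes $\omega>0$.}
\footnotesize
\begin{tabular}{@{}lllll}
\br
$\omega$&$C$&$p$&$\langle X(t)\rangle$&$\Su(t)$\\
\mr
$>p/2$&Any&Any&$1$&$t^{-1/2}$\\ \ms
$p/2$&Any&Any&$t^{1/2-\theta(C)}$&$t^{-\theta(C)}$\\ \ms
$<p/2$&$>0$&$>1$&$t^{\omega/p}\,\Su(t)$&$t^{-\alpha_+}\exp[-\lambda_+(t/t_C)^\gamma/\gamma]$\\ \ms
$<p/2$&$>0$&$1$&$t^\omega\,\Su(t)$&Equation \eref{4-22}\\ \ms
$<p/2$&$>0$&$<1$&$\Su(t)^{1+\mathrm{o}(1)}$&$\exp[-(J+\mathrm{o}(1))(t/t_C)^\delta]$\\ \ms
$<p/2$&$<0$&$>1$&$t^\nu$&$\Su_\infty+A\,t^{-\alpha_-}\exp[-\lambda_-(t/t_C)^\gamma/\gamma]$\\ \ms
$<p/2$&$<0$&$\leq1$&$t^\nu$&$\Su_\infty>0$\\
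\br
\end{tabular}
\end{table}

\section{Discussion}

Table~1 extends to a potential of arbitrary degree the results on the mean position and the surviving probability obtained in~\cite{turban10} for $p=2$. Two features could not be seen in the Gaussian case.

First, the perturbation is truly marginal on the whole line $\omega=p/2$. The argument of~\cite{turban10} which singles out $p=2$ concerns the dynamical exponent, and for $p\neq2$ the width of the distribution does grow as $\sqrt t$ on this line~\cite{gradinaru13}. The conclusion does not extend to other exponents. By \eref{4-11}, those of $\Su(t)$ and $\langle X(t)\rangle$ vary strictly with $C$ for every $p$. For instance, an attractive quartic potential decaying as $t^{-2}$ gives $\langle X(t)\rangle\propto t^{-6C+\mathrm{O}(C^2)}$. The exponent of the square-root boundary~\cite{uchiyama80,denisov22} is the member $p=1$ of this family. The parabola is special in having a finite threshold, $C=-1/2$, at which $\theta$ vanishes. For $p<2$, $\theta$ remains positive and becomes exponentially small under strong repulsion.

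Second, the relevant attractive regime splits into two phases, although the limit law of $X/\ell_{\rm th}$~\cite{gradinaru13} shows nothing special at $p=1$. The stretching exponent is
\be
\lim_{t\to\infty}\frac{\ln[-\ln\Su(t)]}{\ln t}=\frac{p-2\omega}{\max(p,2-p)}\,.
\label{5-1}
\ee
For $p>1$ the decay follows the lowest mode of the instantaneous potential, and the slow widening of the trap produces the prefactor $t^{-\alpha_+}$, whose exponent does not depend on $C$. For $p<1$ it is set by a path extending over the whole history of the potential.

The numbers $\theta$, $\lambda_\pm$, $\alpha_\pm$ and $J$ are given by one-dimensional eigenvalue or variational problems, which we have not solved in closed form. Two finer questions remain open in the relevant regime with $p<1$: the prefactor of the stretched exponential for $C>0$, and the rate of approach to $\Su_\infty$ for $C<0$. We have not calculated this rate for the moving boundary $p=1$ either.

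\appendix

\section{Calculation of the limit of $\psi$}

Let $h_s$ be the quadratic form of $-\partial_y^2+Q_s-E(s)$. The definition of $E(s)$ means that $h_s[\varphi]=0$. We write $\|\cdot\|$ for the $L^2$ norm and $\|\chi\|_1^2=\|\chi\|^2+\|\chi'\|^2$. Functions in the domain of $h_s$ vanish at the origin, so they obey Hardy's inequality $\|\chi/y\|\leq2\|\chi'\|$ as well as $\chi^2(y)\leq y\|\chi'\|^2$.

If $\chi$ is orthogonal to $\varphi$, then $h_s(\varphi,\chi)=\sum_jr_j\int y^{n_j}\varphi\chi\,\rmd y$. For $n_j\geq0$ we use $y^{n_j}\varphi\in L^2$. For $-2<n_j<0$ we use $y^{n_j}\leq1+y^{-2}$ and Hardy's inequality. Thus:
\be
|h_s(\varphi,\chi)|\leq\eta(s)\,\|\chi\|_1\,,\qquad\eta=K\sum_j|r_j|\,,\qquad\chi\perp\varphi\,.
\label{A-1}
\ee
Since $d<2$, the term $K(1+y^{-d})$ in \eref{4-3} is at most $1/(8y^2)$ plus a constant. Hence, for every $\chi$:
\be
h_s[\chi]\geq\frac12\|\chi'\|^2+K^{-1}\!\int_0^\infty y^b\chi^2\,\rmd y-K\|\chi\|^2\,.
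\label{A-2}
\ee

Let $g_0=(E_1-E_0)/2$. We claim that $h_s[\chi]\geq g_0\|\chi\|^2$ for $\chi\perp\varphi$ and $s$ large. Otherwise there are $s_n\to\infty$ and unit vectors $\chi_n\perp\varphi$ with $h_{s_n}[\chi_n]<g_0$. By \eref{A-2}, a subsequence converges in $L^2$, pointwise, and weakly for $\|\cdot\|_1$, to a unit vector $\chi\perp\varphi$. The bound $\chi_n^2\leq Ky$ shows that $\int y^{-d}\chi_n^2\to\int y^{-d}\chi^2$. Fatou's lemma applied to the non-negative functions $[Q_{s_n}-c(s_n)+K(1+y^{-d})]\chi_n^2$ then gives $\int(\chi'^2+Q\chi^2)\leq E_0+g_0<E_1$. This contradicts the variational characterization of $E_1$. A convex combination of the claim with \eref{A-2} provides $g>0$ such that, for large $s$:
\be
h_s[\chi]\geq g\,\|\chi\|_1^2\,,\qquad\chi\perp\varphi\,.
\label{A-3}
\ee

Now consider the evolution equation for $\Psi=\exp(\int E)\,\psi$. The forms $h_s$ are closed, bounded below and continuous in $s$, with a common domain. For initial data in $L^2$ there is thus a unique weak solution, and it satisfies $\rmd\|\Psi\|^2/\rmd s=-2h_s[\Psi]$ (\cite{lions72}, chapter~3). It is given by the Feynman-Kac formula, as one sees on the intervals $(1/n,n)$ before letting $n\to\infty$. In particular the evolution preserves positivity. For our point initial condition, $\psi(\cdot,s)$ is strictly positive when $s>s_0$. It is also square integrable: by \eref{4-3} it is bounded by a multiple of the kernel of the semigroup generated by $\partial_y^2+K(1+y^{-d})$, which maps $L^2$ boundedly into functions of finite norm $\|\cdot\|_1$, hence into bounded functions.

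Write any weak solution as $\Psi=w\varphi+\chi$ with $\chi\perp\varphi$. For large $s$, \eref{A-1} and \eref{A-3} give
\be
|\dot w|=|h_s(\varphi,\chi)|\leq\eta\,\|\chi\|_1
\label{A-4}
\ee
and
\be
\frac{\rmd\|\Psi\|^2}{\rmd s}=-2h_s[\chi]-4w\,h_s(\varphi,\chi)\leq-g\|\chi\|_1^2+\frac{4\eta^2}{g}\,\|\Psi\|^2\,.
\label{A-5}
\ee
Fix a large $s_1$ and set $R=g^{-1}\int_{s_1}^\infty\eta^2\rmd s$, which is finite by \eref{4-2}. By Gronwall's inequality, both $\|\Psi(s)\|^2$ and $g\int_{s_1}^\infty\|\chi\|_1^2\rmd s$ are at most $\rme^{4R}\|\Psi(s_1)\|^2$. Therefore:
\be
\int_{s_1}^\infty|\dot w|\,\rmd s\leq\sqrt R\;\rme^{2R}\,\|\Psi(s_1)\|\,.
\label{A-6}
\ee
So $w$ has a limit $w_\infty$. The non-negative quantity $\|\Psi\|^2$ has a limit too, since its derivative is bounded above by an integrable function. Hence $\|\chi\|^2$ converges and, being integrable, tends to zero. This proves that $\Psi\to w_\infty\varphi$.

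It remains to show that $w_\infty>0$ for our solution. Choose $s_1>s_0$ so large that $\sqrt R\,\rme^{2R}<1$. The map $\Psi(s_1)\mapsto w_\infty$ is a bounded linear functional, so $w_\infty=\int F\,\Psi(s_1)\,\rmd y$ for some $F\in L^2$. Preservation of positivity implies $F\geq0$. Applying \eref{A-6} to the initial value $\Psi(s_1)=\varphi$ gives $|w_\infty-1|<1$, so $F$ is not zero. Our solution is strictly positive at $s_1$, hence its limit $A=w_\infty$ is strictly positive. This establishes \eref{4-4}.

\section{Calculation of $\ln M_k$ when $p<1$}

Let $C>0$, $0<p<1$ and $0\leq\omega<p/2$, so that $\nu>1/2$. We use \eref{2-9} with $\ell=1$ and $s=t$, for which
\be
Q_u(x)=\frac{C^2x^{2p-2}}{4u^{2\omega}}+\frac{C\omega\,x^p}{2p\,u^{1+\omega}}+\frac{C(1-p)\,x^{p-2}}{2u^\omega}\,.
\label{B-1}
\ee
All three terms are non-negative. Put $N=\Lambda^2/t=(t/t_C)^\delta$ and $\xi_t(\tau)=B_{\max(t\tau,t_0)}/\Lambda$. Since $C\Lambda^{p-2}t^{1-\omega}=1$, the boundary term in \eref{2-9} and the first two terms of \eref{B-1} give $N$ times the corresponding terms of $I[\xi_t]$, with the integral restricted to $\tau\geq t_0/t$. We write $I=I_0+G$, where $I_0$ is the term containing $\rmd\xi/\rmd\tau$.

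{\it Upper bound.} By Schilder's theorem~\cite{dembo98}, $\sqrt2\,W(t\tau)/\Lambda$ satisfies a large deviation principle in $C[0,1]$ with speed $N$ and rate $I_0$, whose level sets are compact. With $B_u=X_0+\sqrt2\,[W(u)-W(t_0)]$, the probability that $\xi_t$ differs from this path by more than a fixed amount is at most $K\rme^{-\Lambda^2/K}$. As $\Lambda^2/N\to\infty$, $\xi_t$ obeys the same principle.

For $0<\varepsilon<1$, define $G_\varepsilon$ by restricting the integral in $G$ to $[\varepsilon,1]$ and truncating the result at $1/\varepsilon$. On paths which take a negative value we set $G_\varepsilon=1/\varepsilon$. This functional is bounded, and lower semicontinuous by Fatou's lemma. Dropping the last term of \eref{B-1} gives $\Su(t)\leq K\langle\exp(-NG_\varepsilon[\xi_t])\rangle$ for $t>t_0/\varepsilon$. Varadhan's upper bound (\cite{dembo98}, lemma~4.3.6) yields
\be
\limsup_{t\to\infty}N^{-1}\ln\Su(t)\leq-\inf\,(I_0+G_\varepsilon)\,.
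\label{B-2}
\ee
The minimizers on the right lie in the compact set $I_0\leq J$, and $G_\varepsilon$ increases as $\varepsilon\to0$. By lower semicontinuity and monotone convergence, any limit point $\xi$ of the minimizers is non-negative and satisfies $I[\xi]\leq\lim_{\varepsilon\to0}\inf(I_0+G_\varepsilon)$. The infimum in \eref{B-2} thus tends to $J$.

Before absorption the drift is negative, so $0<X(t)\leq B_t$. H\"older's inequality gives $M_k\leq Kt^{k/2}\,\Su^{1-1/n}$ for each fixed $n$. Hence $\limsup N^{-1}\ln M_k\leq-J$.

{\it Lower bound.} Take $\xi$ with $I[\xi]<\infty$ and let $\zeta(\tau)=\xi(\tau)+\varepsilon\tau^\nu$. The reference path
\be
x_t(u)=X_0+\Lambda\,\zeta\!\left(\frac{u-t_0}{t}\right),\qquad t_0\leq u\leq t\,,
\label{B-3}
\ee
satisfies $x_t(u)\geq2c_1u^\nu$ with $c_1>0$ independent of $t$. Choose $1/2<\mu<\nu$ and $r>0$ such that $ru^\mu\leq c_1u^\nu$ for $u\geq t_0$. Let $\Omega_t$ be the event that $|B_u-x_t(u)|\leq ru^\mu$ on $[t_0,t]$.

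Because $\mu>1/2$, the event that $|B_u-X_0|\leq ru^\mu$ for all $u\geq t_0$ has a probability $\pi_0>0$. This tube is symmetric about $X_0$, so the Cameron-Martin formula and Jensen's inequality give
\be
\mathrm{Prob}(\Omega_t)\geq\pi_0\,\exp\left(-NI_0[\zeta]\right).
\label{B-4}
\ee

On $\Omega_t$ we have $B_u\geq c_1u^\nu$. The path survives, $B_t\geq1$ for large $t$, and the last term of \eref{B-1} is at most $K/u$, which contributes only $\mathrm{O}(\ln t)$. Moreover $\xi_t\to\zeta$ uniformly on $\Omega_t$. Since $I_0[\zeta]<\infty$ implies $\zeta\leq K\sqrt\tau$, we also have $K^{-1}\tau^\nu\leq\xi_t(\tau)\leq K\sqrt\tau$ for $\tau\geq t_0/t$. The integrand of $G[\xi_t]$ is then bounded by $K(\tau^{\delta-1}+\tau^{p/2-\omega-1})$, which is integrable. Restricting \eref{2-9} to $\Omega_t$ and using dominated convergence, we obtain:
\be
\liminf_{t\to\infty}N^{-1}\ln M_k(t)\geq-I[\zeta]\,.
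\label{B-5}
\ee
Finally $I[\zeta]\to I[\xi]$ as $\varepsilon\to0$, since $\zeta^{2p-2}\leq\xi^{2p-2}$. Taking the infimum over $\xi$ completes the proof of \eref{4-23}.

\end{document}
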